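\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}
\title[Dimensions of character varieties of knots]{The dimension of the character variety of a knot is hard to compute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is $\exists\R$-complete to decide, from a knot diagram and a number $d$, whether the $SU(2)$ character variety of the knot has dimension at least $d$. For $SL(2,\C)$ the question is at least as hard as the solvability of polynomial equations over $\C$. In particular both problems are NP-hard. This remains true for hyperbolic knots, and for traceless characters.
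\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be one of the groups $SU(2)$ and $SL(2,\C)$. A knot $K\subseteq S^3$ has a representation space
\[
R_G(K)=\Hom(\pi_1(S^3\setminus K),G),
\]
whose characters form the character variety $X_G(K)$. We write $X^0_G(K)\subseteq X_G(K)$ for the traceless characters, those that vanish on a meridian. These sets are semi-algebraic for $SU(2)$ and complex algebraic for $SL(2,\C)$, and dimensions are taken over $\R$ or $\C$ accordingly.

A diagram of $K$ provides equations for $R_G(K)$, so $\dim X_G(K)$ can be computed by elimination theory. We ask whether the special form of these equations makes the computation easier than it is for arbitrary varieties. It does not. Recall that $\exists\R$ and $\exists\C$ are the classes of problems that reduce in polynomial time to the solvability of integer polynomial equations over $\R$ and over $\C$. One has $\mathrm{NP}\subseteq\exists\C\subseteq\exists\R$.

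\begin{theorem}\label{main}
Consider the problem of deciding, given a diagram of a knot $K$ and an integer $d$, whether $\dim X_G(K)\geq d$.
\begin{enumerate}
\item For $G=SU(2)$ it is $\exists\R$-complete.
\item For $G=SL(2,\C)$ it is $\exists\C$-hard, and in particular NP-hard.
\end{enumerate}
The same holds with $X^0_G(K)$ in place of $X_G(K)$. In all cases the reductions produce only hyperbolic knots.
\end{theorem}

We never describe the whole character variety of our knots. Instead we arrange that a representation can lie in a family of large dimension only if it satisfies prescribed additional relations. In Sections \ref{presentations} and \ref{tangle} we show that a long pretzel tangle behaves in such families like a pair of trivial arcs, although it connects its end points differently. In Section \ref{links} we use Whitehead doubles to impose arbitrary relations on the representations of a link. Section \ref{arithmetic} translates polynomial equations into relations. In Section \ref{knots} we turn the link into a hyperbolic knot by inserting pretzel tangles, prove Theorem \ref{main}, and draw two corollaries.

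\subsection{Relation to other hardness results}
By a theorem of Kronheimer and Mrowka \cite{KM}, a knot has an irreducible representation in $G$ if and only if it is non-trivial. The existence problem therefore lies in $\mathrm{NP}\cap\mathrm{coNP}$ \cite{HLP,Lackenby2}, in contrast with Theorem \ref{main}. Most evaluations of the Jones polynomial are hard to compute \cite{JVW}, and Lackenby \cite{Lackenby1} has given NP-hard problems about links. The closest result that we know is due to Kuperberg and Samperton \cite{KS}, who prove that counting homomorphisms from knot groups to a fixed finite non-abelian simple group is intractable. We know of no earlier hardness result for the dimension.

\subsection{Relation to universality theorems}
The encoding of polynomial equations by configurations of points and lines goes back to von Staudt and Mn\"ev \cite{Mnev}. Kapovich and Millson \cite{KM1} transferred it to representation varieties by regarding points of the projective plane as involutions, and Herrmann, Sokoli and Ziegler \cite{HSZ} studied the complexity of a version with cross products. Section \ref{arithmetic} is an elementary variant of these ideas. Kapovich and Millson \cite{KM2} also proved universality for the singularities of representation varieties of closed 3-manifolds. That is a local statement, whereas Theorem \ref{main} needs an upper bound on every component, for a knot in $S^3$ with a diagram of polynomial size.

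\subsection{Parallels with pretzel and Montesinos knots}
Hyperbolic knots with character varieties of large dimension were found by Cooper and Long \cite{CL}. Zentner \cite{Zentner} divided the traceless representations of a pretzel knot according to whether a distinguished element is central, and identified those for which it is with spherical polygons. We use this dichotomy in Section \ref{tangle}, where we need it for all complex traces. Related computations for general traces are due to Paoluzzi and Porti \cite{PP} and to Chen \cite{Chen}. All the facts that we need about pretzel tangles are proved below.

\section{Presentations of pretzel tangle groups}\label{presentations}
Consider a vertical twist region with $p=2k+1$ crossings. Orient both of its strands from left to right. Let $x,y$ be the Wirtinger generators at the upper and lower left ends, and $x',y'$ those at the upper and lower right ends. With both strands oriented downwards instead, a crossing changes the pair of generators by $(s,t)\mapsto(sts^{-1},s)$; this fixes the handedness. Starting from $(s,t)=(x,x'^{-1})$ and putting $v=x'x^{-1}$, we obtain
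\[
y=v^{-k}x\,v^{k+1},\qquad y'=v^{-k}x\,v^{k}.
\]
Hence $yx=y'x'=h_p(x,x')$, where
\[
h_p(x,x')=v^{-k}x\,v^{k+1}x .
\]

\begin{definition}
For $n\geq 11$, let $T_n$ be the horizontal sum of $n$ such twist regions, with crossing numbers
\[
p_1=\dots=p_{n-3}=7,\qquad p_{n-2}=p_{n-1}=p_n=9 .
\]
\end{definition}

The tangle $T_n$ has no closed component. It joins its two left ends to its two right ends, and it exchanges top and bottom exactly when $n$ is odd.

\begin{prop}\label{tangle group}
Let $x_0,\dots,x_n$ be the generators along the top of $T_n$, from left to right. The group of $T_n$ is
\[
\langle\, x_0,\dots,x_n\mid h_{p_1}(x_0,x_1)=\dots=h_{p_n}(x_{n-1},x_n)\,\rangle .
\]
The common value $h$ is represented by the circle in the boundary sphere that separates the left ends from the right ends.
\end{prop}
\pf The arc at the bottom between the regions $i$ and $i+1$ is labelled $h_{p_i}(x_{i-1},x_i)x_i^{-1}$ by the first and $h_{p_{i+1}}(x_i,x_{i+1})x_i^{-1}$ by the second. The only remaining Wirtinger relations equate these labels. The element $h$ is the product of the generators at the two left ends. \fin

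Let $T_\infty$ be the trivial tangle formed by two vertical arcs. Its group is the quotient of the group of the four-punctured boundary sphere by the same circle $h$.

\section{The representation space of a pretzel tangle}\label{tangle}
All sets below are constructible or semi-algebraic. We use freely that the dimension of such a set is at most that of its image under a polynomial map plus the largest dimension of a fibre, and at least that of the image plus the smallest dimension of a non-empty fibre. As $SU(2)$ is a real form of $SL(2,\C)$, the unitary points of a constructible set of complex dimension $l$ have real dimension at most $l$. So it suffices to prove the upper bounds of this section over $\C$.

For $\tau\in\C$ let $Q_\tau\subseteq SL(2,\C)$ be the set of matrices of trace $\tau$. It is an irreducible quadric surface. For $x,x'\in Q_\tau$ we put $v=x'x^{-1}$ as before, and $\sigma=\tr v$.

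\begin{lemma}\label{identity}
Let $x,x'\in Q_\tau$ and $a=\tr(v^{k+1}x)$. Then $a$ is $\tau$ times a polynomial of degree $k$ in $\sigma$, and
\begin{equation}\label{h formula}
h_p(x,x')=a\,v^{-k}x-v^{-p}.
\end{equation}
For fixed $\tau$, the trace of $h_p(x,x')$ is a polynomial of degree $p$ in $\sigma$.
\end{lemma}
\pf The numbers $a_j=\tr(v^jx)$ satisfy $a_{j+1}=\sigma a_j-a_{j-1}$ and $a_0=a_1=\tau$. This gives the first claim, and also $a_{-k}=a_{k+1}=a$. By the Cayley--Hamilton theorem $v^{k+1}x=a-x^{-1}v^{-k-1}$. Multiplying on the left by $v^{-k}x$ yields (\ref{h formula}). The trace is $a^2-\tr v^p$, where the first term has degree at most $2k$ in $\sigma$ and the second has degree $p$. \fin

\subsection{The case $h\neq\pm1$}
\begin{lemma}\label{pairs}
For any $\tau$ and any $h\neq\pm1$, the pairs $(x,x')\in Q_\tau^2$ with $h_p(x,x')=h$ form a set of dimension at most $1$.
\end{lemma}
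\pf By Lemma \ref{identity} only finitely many values of $\sigma$ occur. A pair without a common eigenvector is determined up to conjugation by $\tau$ and $\sigma$. So the solutions of this kind form finitely many orbits of the centraliser of $h$, which has dimension $1$.

Any other solution lies in a Borel subgroup $B$ containing $h$, and there are at most two of these. Write $B$ as the upper triangular matrices. There are finitely many choices for the diagonals of $x$ and $x'$. For each choice the pairs form an affine plane, which is invariant under conjugation by $B$. If $h_p$ were equal to $h$ on the whole plane, then $h$ would commute with $B$ and so be $\pm1$. Hence the solutions form a proper closed subset of each plane. \fin

\begin{prop}\label{noncentral}
Fix $\tau$ and a value $h\neq\pm1$. The representations of the group of $T_n$ with this value of $h$ and with all $x_i\in Q_\tau$ form a set of dimension at most $n/2+1$.
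\end{prop}
\pf Cover $x_0,\dots,x_n$ by at most $n/2+1$ pairs of consecutive terms, and apply Lemma \ref{pairs} to each. \fin

\subsection{The case $h=\pm1$}
Put $\Sigma_p=\{2\cos(\pi j/p)\mid 0<j<p\}$. The sets $\Sigma_7$ and $\Sigma_9$ are disjoint, because $7$ and $9$ are coprime.

\begin{lemma}\label{steps}
Let $x,x'\in Q_\tau$. If $h_p(x,x')=\pm1$, then $x'=\pm x^{-1}$ or $\sigma\in\Sigma_p$. If $\tau=0$ and $\sigma=2\cos(\pi/p)$, then $h_p(x,x')=1$.
\end{lemma}
\pf Suppose $h_p(x,x')=\pm1$. If $x$ and $v$ commute, then $h_p(x,x')=x'x$, so $x'=\pm x^{-1}$. If they do not, then (\ref{h formula}) forces $a=0$. Thus $v^p=\pm1$ while $v\neq\pm1$, and so $\sigma\in\Sigma_p$. In the second statement we have $a=0$ and $v^p=-1$, and (\ref{h formula}) applies again. \fin

Write $x=\tau/2+\xi$ with $\xi$ traceless, and let $\langle\xi,\xi'\rangle=-\frac12\tr(\xi\xi')$. Then $Q_\tau$ is given by $\langle\xi,\xi\rangle=r$, where $r=1-\tau^2/4$. For $x\neq\pm1$ the set
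\[
C_\sigma(x)=\{x'\in Q_\tau\mid\tr(x'x^{-1})=\sigma\}
\]
is the intersection of $Q_\tau$ with the plane $\langle\xi,\xi'\rangle=c$, where $c=\sigma/2-\tau^2/4$. It has dimension at most $1$. If $\sigma\notin\{2,\tau^2-2\}$, then $c\neq\pm r$, and $C_\sigma(x)$ contains no line. Indeed, for $r\neq0$ it is a circle with squared radius $r-c^2/r\neq0$, and for $r=0$ it is a parabola.

\begin{prop}\label{central}
Fix $\tau$ and $x_0,x_n\in Q_\tau\setminus\{\pm1\}$. The representations of the group of $T_n$ with these values, with $h=\pm1$, and with all $x_i\in Q_\tau\setminus\{\pm1\}$ form a set of dimension at most $n-2$.
\end{prop}
\pf By Lemma \ref{steps}, each step from $x_{i-1}$ to $x_i$ is of one of finitely many types: either $x_i=\pm x_{i-1}^{-1}$, or $x_i\in C_{\sigma_i}(x_{i-1})$ with $\sigma_i\in\Sigma_{p_i}$. We fix the types. Both conditions are symmetric, and they confine either end of the step to a set of dimension at most $1$ once the other end is known.

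The number $\tau^2-2$ lies in at most one of $\Sigma_7$ and $\Sigma_9$. So there are three consecutive steps, say from $x_j$ to $x_{j+3}$, for which $\tau^2-2\notin\Sigma_{p_i}$. Choose $x_1,\dots,x_j$ successively from the left and $x_{n-1},\dots,x_{j+3}$ successively from the right. This accounts for at most $n-3$ dimensions. It remains to show that the pair $(x_{j+1},x_{j+2})$ then varies in dimension at most $1$.

This is clear if one of the three steps is of the first type. Otherwise $x_{j+1}$ lies on a curve, and
\[
x_{j+2}\in C_{\sigma_{j+2}}(x_{j+1})\cap C_{\sigma_{j+3}}(x_{j+3}).
\]
These conics contain no line, so their intersection is finite unless their planes coincide. Coincidence means that $\xi_{j+1}=t\,\xi_{j+3}$ and $c_{j+2}=t\,c_{j+3}$ for some scalar $t$. If $r\neq0$, then $t=\pm1$. If $r=0$, then $c_{j+3}\neq0$, and $t$ is determined. So the intersection is infinite for at most two values of $x_{j+1}$, and for these it has dimension $1$. \fin

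The bound is attained by traceless representations, whatever the ends are.

\begin{prop}\label{existence}
Let $x_0,x_n\in G$ be traceless. There is a set of dimension at least $n-2$ of irreducible representations of the group of $T_n$ in $G$ with these values and with $h=1$.
\end{prop}
\pf Consider the sequences of traceless elements with $\langle x_{i-1},x_i\rangle=\cos(\pi/p_i)$ for all $i$. By Lemma \ref{steps} they are representations with $h=1$. They are irreducible, because traceless elements with a common eigenvector have scalar product $\pm1$.

After a conjugation $x_0$ lies in the sphere $S^2=Q_0\cap SU(2)$. The polygonal paths $x_0,\dots,x_{n-2}$ in $S^2$ with side lengths $\pi/p_i$ form a real manifold $Z$ of dimension $n-2$. Two sides of length $\pi/7$ reach every point within distance $2\pi/7$, so eight of them reach all of $S^2$. Hence $x_{n-2}$ takes every value in $S^2$.

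For $G=SU(2)$ a suitable $x_{n-1}$ exists whenever $x_{n-2}$ has distance less than $2\pi/9$ from $x_n$. For $G=SL(2,\C)$ it exists whenever $\langle x_{n-2},x_n\rangle\neq\pm1$: solve the two linear conditions in the non-degenerate plane spanned by $x_{n-2}$ and $x_n$, and add a multiple of a normal vector to obtain a point of $Q_0$. In both cases the paths that can be completed contain a non-empty open subset of $Z$. This subset has real dimension $n-2$, and its Zariski closure has complex dimension $n-2$. \fin

\section{Links associated to presentations}\label{links}
Let $\bar G=G/\{\pm1\}$. A {\em half-turn} is an element of order $2$ in $\bar G$, or equivalently the image of a traceless element of $G$.

\begin{definition}
A finite presentation $\cP=\langle g_1,\dots,g_l\mid w_1,\dots,w_m\rangle$ is {\em realisable} in $\bar G$ if its relations can be satisfied by half-turns $g_1,\dots,g_l\in\bar G$.
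\end{definition}

We may and shall assume that the squares $g_i^2$ are among the relators. Let $U$ be the unlink with $l$ components, whose group is free on meridians $g_1,\dots,g_l$. Choose disjoint curves $\gamma_1,\dots,\gamma_m$ in its complement representing $w_1,\dots,w_m$. The link $L_0=U\cup\gamma_1\cup\dots\cup\gamma_m$ has a diagram that can be drawn in polynomial time. Let $A$ be its number of arcs.

Given $q\geq1$, replace each $\gamma_j$ by $q$ parallel copies, and then each copy by its Whitehead double. We use the blackboard framing both times, and we call the resulting link $L$. Let $\eta_j$ be the blackboard longitude of $\gamma_j$.

The exterior of $L$ is the union of the exterior of $L_0$, of $m$ products of a circle with a $q$-holed disc, and of $mq$ copies $W_{j,i}$ of the exterior of the Whitehead link. The two-bridge presentation of this link gives
\begin{equation}\label{whitehead}
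\pi_1(W_{j,i})=\langle z,\eta\mid zw=wz\rangle,\qquad w=\eta z\eta^{-1}z^{-1}\eta^{-1}z\eta .
\end{equation}
Here $\eta=\eta_j$, and $z=z_{j,i}$ is a meridian of the doubled curve. The meridian $\mu_{j,i}$ of the solid torus in which the doubling takes place is null-homologous in $W_{j,i}$. The group of $L$ is generated by the $z_{j,i}$ and the image of the group of $L_0$.

\begin{lemma}\label{doubling}
Let $\eta\in SL(2,\C)$ be different from $\pm1$. For any $\tau$, the elements $z\in Q_\tau$ with $zw=\pm wz$ form a set of dimension at most $1$.
\end{lemma}
\pf As $Q_\tau$ is irreducible, it suffices to find one $z$ violating both equations. Choose a basis in which the lower left entry $\kappa$ of $\eta$ is non-zero. Let $z\in Q_\tau$ be upper triangular with upper right entry $s$, and let $N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Then $z^{\pm1}=\pm sN+O(1)$ as $s\to\infty$, and $N\eta^{\pm1}N=\pm\kappa N$. Therefore
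\[
zw=-\kappa^3s^4N\eta+O(s^3),\qquad wz=-\kappa^3s^4\eta N+O(s^3).
\]
The matrices $N\eta$ and $\eta N$ have rank one and different images. So $zw\neq\pm wz$ for large $s$. \fin

\begin{prop}\label{link}
\begin{enumerate}
\item If $\cP$ is realisable in $\bar G$, then the representations of the group of $L$ in $G$ with all meridians traceless form a set of dimension at least $2mq$.
\item If $\cP$ is not realisable in $\bar G$, then the representations of the group of $L$ in $\bar G$ for which all meridians are non-trivial and mutually conjugate form a set of dimension at most $2mq-q+3A$.
\end{enumerate}
\end{prop}
\pf (1) Lift the half-turns to $G$. This gives a representation of the group of $U$, and hence of $L_0$, in which the meridian of $\gamma_j$ maps to $1$ and $\eta_j$ maps to $\pm1$. Extend it over the products by $\mu_{j,i}\mapsto1$. Extend it over each $W_{j,i}$ by the abelian representation sending $z_{j,i}$ to an arbitrary traceless element. This is compatible with $\mu_{j,i}\mapsto 1$, since $\mu_{j,i}$ is null-homologous. Each of the $mq$ choices contributes two dimensions.

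(2) Suppose that such a representation sends every $\eta_j$ to $1$. By (\ref{whitehead}) it is abelian on each $W_{j,i}$, so it kills every $\mu_{j,i}$. It therefore kills the meridians of the $\gamma_j$, which are products of these. Its restriction to the group of $L_0$ then factors through the group of $U$, where $\eta_j$ is conjugate to $w_j$. So the non-trivial images of $g_1,\dots,g_l$ satisfy all relations, including $g_i^2=1$. This contradicts the hypothesis.

Hence some $\eta_j$ has non-trivial image. The restriction to the group of $L_0$ varies in dimension at most $3A$, and it determines the conjugacy class of the meridians. Once it is fixed, every $z_{j',i}$ varies in dimension at most $2$. By Lemma \ref{doubling}, each of $z_{j,1},\dots,z_{j,q}$ varies in dimension at most $1$. \fin

\section{Arithmetic with half-turns}\label{arithmetic}
\begin{prop}\label{real}
Realisability in $SO(3)$ is $\exists\R$-hard.
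\end{prop}
\pf By \cite{AAM} it is $\exists\R$-hard to decide whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution with all variables in $[1/2,2]$. Substitute $(5+3t)/4$ for each variable and clear denominators. We obtain equations $f=f'$ between polynomials with non-negative integer coefficients, to be solved with all variables in $[-1,1]$.

We identify a half-turn with its axis, a point of $\R P^2$. We also let it stand for the line in $\R P^2$ formed by the perpendicular axes. For half-turns $u$ and $v$, the relation $uvz=1$ can be satisfied by a new half-turn $z$ if and only if $u\perp v$. If $u\neq v$, there is a unique half-turn perpendicular to both. So a bounded number of new generators and relations constructs the line through two distinct points, or the point on two distinct lines.

Start with generators $\bi,\bj,\bk,\alpha,\beta$ and the relations
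\[
\bi\bj\bk=1,\qquad\alpha\bk\alpha=\bi,\qquad\beta\bk\beta=\bj .
\]
They hold exactly when, in suitable orthonormal coordinates, $\bi,\bj,\bk$ are the coordinate axes, $\alpha=[1:0:1]$ and $\beta=[0:1:1]$. In the affine chart $(s,t)=[s:t:1]$ we then have the points $O=(0,0)$, $\alpha=(1,0)$ and $\beta=(0,1)$. As lines, $\bi$, $\bj$ and $\bk$ are the vertical axis $V$, the horizontal axis $H_0$ and the line at infinity. Joining $\beta$ to the point $\bi$ gives the horizontal line $H_1$ through $\beta$.

Let $P\neq P'$ and $P''$ be affine points, and let $\ell$ be an affine line that is not parallel to $PP'$. Four joins and intersections produce the point $\Pi(P,P';P'',\ell)$ in which $\ell$ meets the parallel to $PP'$ through $P''$. For all $s,t\in\R$ we have
\begin{align*}
(s,1)&=\Pi(O,\beta;(s,0),H_1), & (s+t,0)&=\Pi(\beta,(t,0);(s,1),H_0),\\
(0,t)&=\Pi(\alpha,\beta;(t,0),V), & (st,0)&=\Pi(\beta,(s,0);(0,t),H_0),
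\end{align*}
and none of these constructions ever degenerates.

For each variable introduce a generator $c$ and impose $c\bk c\perp\bk$. This says that $c$ lies on the unit circle of the affine chart. Then $\Pi(O,\beta;c,H_0)=(t,0)$, where $t$ is an arbitrary element of $[-1,1]$. Finally, for each equation construct the points $(f,0)$ and $(f',0)$ and equate the two generators. The resulting presentation is realisable if and only if the system has a solution. \fin

\begin{prop}\label{complex}
Realisability in $PSL(2,\C)$ is $\exists\C$-hard.
\end{prop}
\pf By introducing auxiliary variables we may assume that the given equations $f=0$ have degree at most $2$ and bounded coefficients. By writing each variable as a difference of two new ones, we may assume that we look for a solution in which all variables $t_i$ are non-zero. Every element of $PSL(2,\C)$ is a product of two half-turns, so we may also use unknowns that range over the whole group.

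Take such unknowns $u,b,b',c,a_i$, a half-turn $z$, and the relations
\begin{equation}\label{parabolic}
z=u\,(cuc^{-1})\,u,\qquad bub^{-1}=u^2,\qquad b'ub'^{-1}=u^3,\qquad a_ib=ba_i .
\end{equation}
The first gives $u\neq1$. If $u$ were semisimple, the second would give $u^3=1$, contradicting the third. So $u$ is parabolic. After a conjugation, $u$ and $b$ are the M\"obius transformations $\zeta\mapsto\zeta+1$ and $\zeta\mapsto2\zeta$. Then $a_i(\zeta)=t_i\zeta$ for some $t_i\neq0$. Conversely, all non-zero values of the $t_i$ occur in solutions of (\ref{parabolic}), with $b'(\zeta)=3\zeta$ and $c(\zeta)=z(\zeta)=-1/\zeta$.

Write each $f$ as a sum $\sum f_M M$ over monomials $M$. The word $\prod M(a)u^{f_M}M(a)^{-1}$ is the translation by $f(t)$. We add these words as relators. \fin

\section{The knots $K(\cP,e)$}\label{knots}
Let $\cP$ be a presentation and $e\geq0$ an integer. Let $L$ be the link of Section \ref{links} for
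\[
q=3A+e+4 .
\]
Vogel's algorithm \cite{Vogel} turns its diagram, in polynomial time, into a closed braid on $b$ strands. Here $b\geq3$, as $L$ has at least three components. Denote the standard generators of the braid group by $\beta_i$. Append the word $\delta^2\delta^{-2}$, where $\delta=\beta_1\cdots\beta_{b-1}$, and call the resulting connected diagram $D$.

Replace each crossing of $D$, viewed as a horizontal twist $\pm1$, by two consecutive horizontal twist regions with $\pm7$ and $\mp6$ crossings. Directly on top of each of these regions, mark a ball that contains a copy of $T_\infty$ formed by the two upper ends of the region. The link is still $L$. Let $\pi'$ be the fundamental group of the complement of $L$ and the balls. It is generated by the meridians of the arcs of the diagram outside the balls. Let $A'$ be the number of these arcs.

We now replace the copies of $T_\infty$, one at a time, by tangles $T_{n_\nu}$ with
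\[
n_\nu\in\{6A'+12,\ 6A'+13\}.
\]
If the two arcs of $T_\infty$ lie on different components, either choice merges these components. If they lie on the same component, exactly one of the two parities keeps it connected, and we take that one. The ball above a region with $\pm7$ crossings meets both strands of the region. Since $D$ is connected, the final result is therefore a knot. We call it $K=K(\cP,e)$. Its diagram is computed in time polynomial in $e$ and the length of $\cP$.

\begin{prop}\label{hyperbolic}
The knot $K$ is hyperbolic.
\end{prop}
\pf Futer and Purcell \cite{FP} prove that a link is hyperbolic if it has a prime, twist-reduced diagram with at least two twist regions, each containing at least $6$ crossings. All bigons of our diagram lie within the twist regions described above, which have $6$, $7$ or $9$ crossings. It remains to check two conditions.

To see that the diagram is prime, we show that two faces never share two edges. Consider $D$ first. A face between the strands $i$ and $i+1$ corresponds to an interval of the cyclic braid word between consecutive letters $\beta_i^{\pm1}$. Faces in neighbouring columns share two edges only if their intervals cover the cyclic word. This is impossible, because $\beta_i,\beta_{i+1},\beta_i,\beta_{i+1}$ occur in this order in $\delta^2$. The innermost and outermost faces share one edge with each neighbour. Moreover, the four faces at any crossing are distinct. Both properties persist when a crossing is split into two crossings joined by a bigon. As sums and stacks of twist regions arise from one crossing by such splittings, the projection of $K$ has both properties too.

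For twist-reducedness, let a simple closed curve pass through two crossings and otherwise lie in two faces. We have to show that it runs across a single twist region twice. Neither face is a bigon. Otherwise the other face would be an adjacent bigon of the same twist region, and this contains only one of the two crossings. So at each crossing the two faces are those on the two long sides of its twist region. But different twist regions have different pairs of side faces. Indeed, the face between a horizontal region and the tangle above it is a side of no other region. A vertical region has a side face in the interior of its tangle $T_{n_\nu}$. This face is a side of just one other region, whose second side face is different. \fin

\begin{prop}\label{summary}
Put $E=\sum_\nu(n_\nu-2)$ and $d=E+2mq-3$. For either group $G$ the following hold.
\begin{enumerate}
\item If $\cP$ is realisable in $\bar G$, then $\dim X^0_G(K)\geq d$.
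\item If $\cP$ is not realisable in $\bar G$, then $\dim X_G(K)<d-e$.
\end{enumerate}
\end{prop}
\pf Let $h_\nu\in\pi'$ be the circle $h$ on the $\nu$-th ball. By the Seifert--van Kampen theorem, the group of $L$ is the quotient of $\pi'$ by the $h_\nu$. A representation of the group of $K$ is a representation of $\pi'$ together with an extension over each $T_{n_\nu}$.

(1) Proposition \ref{link} provides a set of dimension at least $2mq$ of representations of $\pi'$, with traceless meridians and with all $h_\nu\mapsto1$. By Proposition \ref{existence} each of them has a set of irreducible extensions of dimension at least $E$. The representations with a given irreducible character form a single orbit of dimension $3$. Hence $\dim X^0_G(K)\geq E+2mq-3$.

(2) We bound $\dim R_G(K)$. Apart from the two central representations, every $\rho\in R_G(K)$ sends all meridians, with either orientation, to non-central elements of one trace $\tau$. The restriction of $\rho$ to $\pi'$ determines $\tau$, and it determines $h$, $x_0$ and $x_{n_\nu}$ in every tangle. By Propositions \ref{noncentral} and \ref{central}, its extensions over $T_{n_\nu}$ have dimension at most $n_\nu-2$ in any case, and at most $n_\nu/2+1$ if $\rho(h_\nu)\neq\pm1$.

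Consider first the representations with $\rho(h_\nu)\neq\pm1$ for some given $\nu$. Their restrictions to $\pi'$ vary in dimension at most $3A'$. By the choice of $n_\nu$ we have
\[
3A'+n_\nu/2+1\leq n_\nu-2 .
\]
So these representations form a set of dimension at most $E$.

Consider next the representations with all $\rho(h_\nu)=\pm1$. Each induces a representation of the group of $L$ in $\bar G$, in which the meridians are non-trivial and mutually conjugate. This determines the restriction of $\rho$ to $\pi'$ up to finitely many signs. By Proposition \ref{link}, the representations of this second kind form a set of dimension at most
\[
E+2mq-q+3A=d-e-1 .
\]
This number is at least $E$. Therefore $\dim X_G(K)\leq\dim R_G(K)\leq d-e-1$. \fin

\noindent{\em Proof of Theorem \ref{main}: }
Take $e=0$. Since $X^0_G(K)\subseteq X_G(K)$, Proposition \ref{summary} shows that each of these sets has dimension at least $d$ if and only if $\cP$ is realisable in $\bar G$. The hardness statements follow from Propositions \ref{real}, \ref{complex} and \ref{hyperbolic}.

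It remains to show that the problems for $SU(2)$ lie in $\exists\R$. The abelian representations of a knot group form a set of dimension $3$, and their characters form an arc containing one traceless point. All other orbits have dimension $3$. So for $d\geq2$ we have $\dim X_G(K)\geq d$ if and only if $\dim R_G(K)\geq d+3$. The traceless analogue holds for $d\geq1$. For smaller $d$ the answer is always yes. The Wirtinger presentation describes both representation spaces by integer polynomial equations of polynomial total size. By a theorem of Koiran \cite{Koiran}, deciding whether a real algebraic set given in this way has dimension at least a given number is a problem in $\exists\R$. \fin

The parameter $e$ gives two further consequences.

\begin{corollary}
There is an $\varepsilon>0$ for which it is NP-hard to approximate $\dim X_G(K)$ within an additive error $N^\varepsilon$, given a diagram with $N$ crossings of a hyperbolic knot $K$.
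\end{corollary}
\pf Let $\lambda$ be the length of $\cP$ and take $e=2\lambda$. Then $N$ is bounded by a polynomial in $\lambda$, so $N^\varepsilon\leq\lambda$ for a suitable fixed $\varepsilon$. An approximation with this error distinguishes the two cases of Proposition \ref{summary}. \fin

\begin{corollary}
For every $e$ there is a hyperbolic knot $K$ with
\[
\dim_\C X_{SL(2,\C)}(K)-\dim_\R X_{SU(2)}(K)>e .
\]
\end{corollary}
\pf Neither $K(\cP,e)$ nor $d$ depends on $G$. The presentation given by the relations (\ref{parabolic}) alone is realisable in $PSL(2,\C)$. It is not realisable in $SO(3)$, which contains no parabolic element. \fin

\begin{remark}
The number $d$ grows with the presentation. Our argument therefore says nothing about the problem for fixed $d$, for instance about deciding whether $X_G(K)$ is a curve.
\end{remark}

\end{document}
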